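# Multiple covers of triangular grids: the Basit–Clifton–Horn conjecture in the plane and for large multiplicity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T_d(n)=\{x\in\mathbb Z_{\ge0}^d : x_1+\dots+x_d\le n-1\}$. A *$k$-cover* is a multiset of affine hyperplanes that covers every point of $T_d(n)$ at least $k$ times. Let $f(n,d,k)$ be the least size of a $k$-cover, and let $f^*(n,d)$ be the fractional covering number of $T_d(n)$ by hyperplanes. Throughout, $d,k\ge2$ and
$$D=d+1,\quad K=k-1,\quad q=\lceil 2K/D\rceil,\quad M=Dq-K,\quad C=C_{d,k}=\frac{Dq(q+1)}{2M}.$$

**Previous results.** Basit, Clifton and Horn [1] introduced this problem and obtained the following.

- $f^*(k,2)=C_{2,k}$, and $f(n,d,k)\le C_{d,k}n+O_{d,k}(1)$ for all $d,k$.
- $f(n,2,k)=\lceil C_{2,k}n\rceil$ for $k\le4$ and $n\ge2$.
- A matching asymptotic lower bound for planar covers that use only lines parallel to the sides, with monotone multiplicities.
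- A matching asymptotic lower bound for $k\le d+2$ (not used here).

They conjectured that $f(n,2,k)=f^*(k,2)n+O_k(1)$ [1, Conjecture 2.5]. More generally, they conjectured that $f(n,d,k)=C_{d,k}n+O_{d,k}(1)$ [1, Conjecture 4.7], with the constant written there case by case.

For fixed $k\ge5$, their general planar lower bound is $2kn/3+O_k(1)$, which is about $n/3$ below the conjecture. Bishnoi and Nene [2] later proved the weaker bound $(1-1/e-O(1/n))nk$ for a much larger class of planar grids. I know of no further progress on the conjectures.

**New results.**

**Theorem 1.** For all $n\ge1$ and $k\ge2$,
$$f^*(k,2)\,n\le f(n,2,k)<f^*(k,2)\,n+2k.$$

**Theorem 2.** There is an absolute constant $d_0$ with the following property. If $d=3$ or $d\ge d_0$, then there is $k_0(d)$ such that for all $n,k\ge k_0(d)$,
$$f^*(k,d)=C_{d,k}\qquad\text{and}\qquad C_{d,k}\,n\le f(n,d,k)<C_{d,k}\,n+2k+d-2.$$

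**Corollary 3.** In the range of either theorem, $f(n,d,k)=C_{d,k}n$ exactly if $M\mid n$. The same holds if $D\mid 2K$ and $n\ge K^2$. For example, $f(n,2,3j+1)=(2j+1)n$ for all $j\ge1$ and $n\ge 9j^2$.

Theorem 1 proves the planar conjecture in full. Its lower bound has no error term, so it also answers [1, Question 4.1] for $d=2$. Theorem 2 proves the general conjecture for all large $k$ in dimension $3$ and in every sufficiently large dimension. It also solves the fractional problem exactly in that range.

The constants $d_0$ and $k_0(d)$ are not computed. We do not settle the cases $4\le d<d_0$, or small $k$ when $d\ge3$.

## 2. Upper bounds and a reduction

We use barycentric coordinates, so that $T_d(n)=\{x\in\mathbb Z^D_{\ge0}:\sum x_i=n-1\}$. A hyperplane is *standard* if it has the form $x_i=\text{const}$. Write $y_+=\max(y,0)$.

**Upper bounds.** We use the staircase covers of [1] with finer rounding. Give each hyperplane $x_i=x$, for integers $x\ge0$, multiplicity $(q-\lfloor Mx/n\rfloor)_+$. Each grid point is covered at least $Dq-(M-1)=k$ times. The size of this cover is
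$$D\sum_{l=1}^q\lceil ln/M\rceil<Cn+Dq\le Cn+2k+d-2,$$
and it equals $Cn$ if $M\mid n$.

Suppose $D\mid 2K$ and $n\ge K^2$. Then $M=K$ and $C=q+1$. Write $n=BK+e$ with $0\le e<K\le B$. Give $x_1=x$ multiplicity $(q-\lfloor (x-e)/B\rfloor)_+$, and for $i>1$ give $x_i=x$ multiplicity $(q-\lfloor x/B\rfloor)_+$. At any grid point the floors sum to at most $K-1$, so this is a $k$-cover. Its size is $(q+1)n$.

Finally, the weights $(q-s)_+/M$ on the hyperplanes $x_i=s$ show that $f^*(k,d)\le C$. Only the lower bounds remain to be proved.

**Cells.** Call the points $r\in T_d(k)$ *cells*. A *box cell* is a cell with all $r_i\le q$. Since $2K\le Dq<2K+D$,
$$C-q=\frac{q(2K+D-Dq)}{2M}\in(0,1].\tag{1}$$
Put $\tau(s)=1$ for $0\le s<q$, and $\tau(q)=C-q$. Then $\sum_s\tau(s)=C$ and $\sum_s s\tau(s)=CK/D$.

The $i$-th *marginal* of a function $w$ on cells is $s\mapsto\sum_{r:\,r_i=s}w(r)$. The *average marginal* is the mean of the $D$ marginals.

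Fix a $k$-cover of size $N$ with $t$ non-standard members, counted with multiplicity. We may assume that every member meets the grid. For integers $x\ge0$, let $m_i(x)$ be the multiplicity of $x_i=x$. Define
$$a_i(s)=\min\{x\ge0:m_i(x)\le s\},\qquad \alpha_i(s)=\#\{x:m_i(x)>s\},\qquad \delta(r)=n-\sum_i\alpha_i(r_i).$$
The quantities $a_i$ and $\alpha_i$ occur in the proofs of Theorems 2.3 and 2.7 of [1], respectively. We have $a_i\le\alpha_i\le n$, each $\alpha_i$ is non-increasing, and $\sum_{i,s}\alpha_i(s)=N-t$.

If $w$ is supported on box cells and all its marginals equal $\tau$, then $\sum_r w(r)\delta(r)\ge Cn-(N-t)$. To prove $N\ge Cn$, it therefore suffices to find such a $w$ with
$$\sum_r w(r)\delta(r)\le t.\tag{2}$$

## 3. Proof of Theorem 1

Here $D=3$. Put $j=\lfloor K/3\rfloor$, so that $q=K-j>j$ and $M=2K-3j$. Let $Z=(j+1)M$.

### The weights

Define non-negative integers
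$$\lambda(s)=3s-K\quad(j<s<q),\qquad \lambda(q)=M\tau(q)=\tfrac12q(2K-3q+3),$$
and $\lambda(s)=0$ otherwise. Let $\Lambda(y)=\sum_{s\le y}\lambda(s)$. Induction on $y$ gives
$$2\Lambda(y)=Z-(2K-3y)(y+1)\qquad(j\le y<q).$$
Consequently
$$2\Lambda(q)=Z,\qquad 2\Lambda(K-s)+(K-s+1)\lambda(s)=Z\quad(j<s<q).\tag{3}$$

On box cells put
$$w(r)=\frac{\lambda(r_1)+\lambda(r_2)+\lambda(r_3)}{Z}.$$
These are the hexagonal masses of [1], written as a sum of functions of one coordinate. For $3\mid K$, a similar additive form appears in [2].

Among box cells with $r_1=s$, each of $r_2,r_3$ runs from $(j-s)_+$ to $\min(q,K-s)$. Thus $Z$ times the marginal at $s$ equals

- $2\Lambda(q)$ if $s\le j$;
- $(K-s+1)\lambda(s)+2\Lambda(K-s)$ if $j<s<q$;
- $(j+1)\lambda(q)$ if $s=q$.

By (3) and symmetry, every marginal of $w$ is $\tau$.

We also have
$$\Lambda(s)+\Lambda(K-s)\le Z/2\qquad(0\le s\le K).\tag{4}$$
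To see this, assume $s\le K/2$. The case $s\le j$ is immediate. Otherwise $j<s<q$ and $3s\le 3K/2\le K+2j+1$. Hence $2\Lambda(s)\le2(s-j)\lambda(s)\le(K-s+1)\lambda(s)$, and (3) gives (4).

Let $L=Z/2$, and let $\sigma_1\le\dots\le\sigma_L$ list each integer $s$ exactly $\lambda(s)$ times. Then
$$\sigma_l+\sigma_{L+1-l}\ge k\qquad(1\le l\le L).\tag{5}$$
Otherwise $s=\sigma_l$ would satisfy $\Lambda(s)\ge l$ and $\Lambda(K-s)\ge L+1-l$, contradicting (4).

### Charging the non-standard lines

Let $R_{i,s}$ be the set of grid points $p$ with $p_i=a_i(s)$. For $p\in R_{i,s}$ put
$$b_{i,s}(p)=\Big(k-s-\sum_{h\ne i}m_h(p_h)\Big)_+ .$$
Let $t(p)$ be the number of non-standard members through $p$. Since $m_i(p_i)\le s$, we have $b_{i,s}(p)\le t(p)$.

The number $b_{i,s}(p)$ counts the cells $r$ with $r_i=s$ and $r_h\ge m_h(p_h)$ for both $h\neq i$. Conversely, fix a cell $r$ with $r_i=s$. At least $n-a_i(s)-\sum_{h\ne i}\alpha_h(r_h)\ge\delta(r)$ points of $R_{i,s}$ satisfy these two inequalities. Double counting gives
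$$\sum_{r:\,r_i=s}\delta(r)_+\le\sum_{p\in R_{i,s}}b_{i,s}(p).$$

A non-standard member $\ell$ meets $R_{i,s}$ in at most one point $p$. Set $y^\ell_i(s)=b_{i,s}(p)/t(p)$ if this point exists, and $y_i^\ell(s)=0$ otherwise. Then $0\le y_i^\ell(s)\le1$, and
$$\sum_r w(r)\delta(r)\le\frac1Z\sum_\ell\sum_{i,s}\lambda(s)\,y_i^\ell(s).\tag{6}$$

Fix $\ell$. Its direction vector has three non-zero entries, two of which have the same sign. By symmetry, assume that $x_1$ and $x_2$ strictly increase together along $\ell$.

**Claim.** If $s+s'\ge k$, then $y_1^\ell(s)+y_2^\ell(s')\le1$.

*Proof.* We may assume that both terms are positive. Let them arise from $p\in R_{1,s}$ and $p'\in R_{2,s'}$. Since $b_{1,s}(p)>0$, we have $m_2(p_2)<k-s\le s'$. Hence $p_2\ge a_2(s')=p'_2$. Likewise $p'_1\ge p_1$. Both points lie on $\ell$, so $p=p'$. Now
$$b_{1,s}(p)+b_{2,s'}(p)=2k-s-s'-m_1(p_1)-m_2(p_2)-2m_3(p_3)\le k-\sum_i m_i(p_i)\le t(p).\qquad\square$$

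By (5) and the claim,
$$\sum_{i,s}\lambda(s)y_i^\ell(s)=\sum_{l=1}^L\Big(y_1^\ell(\sigma_l)+y_2^\ell(\sigma_{L+1-l})+y_3^\ell(\sigma_l)\Big)\le2L=Z.$$
So (6) gives (2), and $N\ge C_{2,k}n$. Since $C_{2,k}=f^*(k,2)$ by [1, Theorems 2.1 and 2.2], Theorem 1 follows. $\blacksquare$

## 4. Charging in higher dimensions

From now on $D\ge4$. In this section we charge each non-standard hyperplane to a set of cells. Section 5 builds weights for which such a set has mass less than $1$, provided it lies near a hyperplane. Section 6 shows that this proviso holds in any putative counterexample. The weights require a suitable probability density, which Section 7 constructs.

A hyperplane $\nu\cdot x=\text{const}$ is non-standard exactly when no $D-1$ entries of $\nu$ are equal. We then call $\nu$ *non-standard*. Its *index* is the largest $i$ with $\nu_i\ne\nu_D$, and satisfies $2\le i\le D-1$.

For $2\le i\le D-1$, an *$i$-graph* is a set of cells on which $r_i$ is a function of $(r_1,\dots,r_{i-1})$.

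These notions depend on the order of the coordinates. For an ordering $\pi$, a *$(\nu,\pi)$-graph* is an $i$-graph, where $i$ is the index of $\nu$ and all coordinates are read in the order $\pi$. For example, the cells on a hyperplane with normal $\nu$ form a $(\nu,\pi)$-graph for every $\pi$.

For a cell $r$ put
$$\Delta_r=\Big\{x\in\mathbb R^D:\ \sum_i x_i=n-1,\ \ x_i\ge a_i(r_i)\text{ for all }i\Big\}.$$

**Lemma 4.** Let $\pi$ be an ordering whose first coordinate is $l$. Each non-standard member $H$ of the cover, with normal $\nu$, can be assigned a $(\nu,\pi)$-graph $\Gamma_\pi(H)$ so that $H$ meets $\Delta_r$ for all $r\in\Gamma_\pi(H)$, and every cell $r$ satisfies
$$\delta(r)\le n-a_l(r_l)-\sum_{i\ne l}\alpha_i(r_i)\le\#\{H:r\in\Gamma_\pi(H)\}.\tag{7}$$

*Proof.* The first inequality holds because $a_l\le\alpha_l$. Take $\pi$ to be the natural order. A non-standard member of index $i$ has an equation involving only $x_1,\dots,x_i$, in which $x_i$ has a non-zero coefficient.

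Given $r$, write $a_i=a_i(r_i)$ and $\alpha_i=\alpha_i(r_i)$. Put $p_1=a_1$. For $i=2,\dots,D-1$ in turn, do the following.

- For each integer $x\ge0$, let $L_i(x)$ list, in a fixed order, the non-standard members of index $i$ whose equation holds at $(p_1,\dots,p_{i-1},x)$. Label them $m_i(x),\,m_i(x)+1,\dots$.
- If $i\le D-2$, let $p_i$ be the least $x\ge0$ with $m_i(x)+|L_i(x)|\le r_i$. Note that $p_i\ge a_i$.

A member $H$ of index $i$ receives at most one label, and this label depends only on $r_1,\dots,r_{i-1}$. Put $r$ in $\Gamma_\pi(H)$ if the label is $r_i$ and $H$ meets $\Delta_r$. This defines an $i$-graph. Let $b_i$ be the number of members $H$ of index $i$ with $r\in\Gamma_\pi(H)$.

For $2\le i\le D-2$ put $n_i=n-\sum_{h<i}p_h-\sum_{h>i}a_h$. Suppose $0\le x<\min(p_i,n_i)$ and $m_i(x)\le r_i$. Then some member of $L_i(x)$ has label $r_i$. That member meets $\Delta_r$, because $a_i\le x<n_i$. Hence
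$$\min(p_i,n_i)\le\alpha_i+b_i .$$

If $n_i\le p_i$ for some $i$, take the first such $i$. Then
$$n=\sum_{h<i}p_h+n_i+\sum_{h>i}a_h\le a_1+\sum_{h\ge2}\alpha_h+\sum_h b_h,$$
which is (7).

Otherwise $p_i\le\alpha_i+b_i$ for $2\le i\le D-2$. Consider the $n-\sum_{h\le D-2}p_h$ grid points $(p_1,\dots,p_{D-2},x,x')$. All but at most $\alpha_{D-1}+\alpha_D$ of them have $m_{D-1}(x)\le r_{D-1}$ and $m_D(x')\le r_D$. Such a point lies in $\Delta_r$ and is covered more than $\sum_i r_i$ times. By the choice of the $p_i$, this forces $m_{D-1}(x)+|L_{D-1}(x)|>r_{D-1}$. So some member of $L_{D-1}(x)$ has label $r_{D-1}$. Therefore
$$n-\sum_{h\le D-2}p_h\le\alpha_{D-1}+\alpha_D+b_{D-1},$$
and (7) follows again. $\square$

## 5. Constructing the weights

Put $\kappa=K/D$. For fixed $D$, both $q$ and $C$ equal $2\kappa+O(1)$. The next lemma will let us correct approximate marginals to exact ones.

**Lemma 5.** There are absolute constants $c_0>0$ and $A_0\ge1$ such that the following holds whenever $K$ is large in terms of $D$. Let $g:\{0,\dots,q\}\to\mathbb R$ satisfy
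$$\sum_s g(s)=C,\qquad\sum_s s\,g(s)=C\kappa,\qquad g\ge(1-c_0/D)\tau .$$
Then there is $w'\ge0$ on box cells with average marginal $g$, such that $w'(\Gamma)\le A_0$ for every $i$-graph $\Gamma$, $2\le i\le D-1$.

*Proof.* In this proof all $O(\cdot)$ constants are absolute, and $o(1)$ refers to $K\to\infty$ with $D$ fixed.

Let $h=\lfloor\kappa\rfloor-2$. Choose integers $o_i\in\{\lfloor\kappa\rfloor,\lceil\kappa\rceil\}$ with sum $K$. Parametrize the integer vectors $r$ of sum $K$ by
$$y_i=\sum_{l\le i}(r_l-o_l),\qquad1\le i\le D-1.$$

*A background distribution.* Put
$$Q(y,y')=\frac{\max(|y|,|y'|,|y-y'|)}{h(h+1)}$$
when the maximum is at most $h$, and $Q(y,y')=0$ otherwise. This is again the hexagonal weight of [1]. For $|y|\le h$,
$$\sum_{y'}Q(y,y')=\frac{|y|(|y|+1)+2\sum_{|y|<m\le h}m}{h(h+1)}=1.$$
By symmetry, the sum is also $1$ when $y'$ or $y'-y$ is fixed in $[-h,h]$.

Define a probability distribution $P$ as follows. Choose $r_1$ uniformly from $\{0,\dots,q\}$, so that $|y_1|\le h+5$. Generate $y_2,\dots,y_{D-1}$ by the Markov kernel $Q$, with one exception: if $|y_1|>h$, choose $y_2$ uniformly subject to $|y_2-y_1/2-h/4|\le h/50$.

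All transition probabilities are $O(1/h)$, so every $i$-graph has probability $O(1/h)$. Each of $r_2,\dots,r_D$ lies in $[0,q-1]$. By the three summation identities for $Q$, each takes any given value with probability at most $1/(q+1)+O(h^{-2})$. By (1), $\tau(q)\ge(1-o(1))/D$. Hence the average marginal $\bar P$ satisfies $C\bar P\le(1+o(1))\tau$.

Put $\Pi=\prod_{i=3}^{D-2}Q(y_i,y_{i+1})$, and let $R$ be the region
$$0\le r_1\le q,\qquad|y_2-y_1/2-h/4|\le h/50,\qquad|y_3-h/4|\le h/50 .$$
On $R$, the numbers $|y_2|$, $|y_2-y_1|$, $|y_3|$ and $|y_3-y_2|$ are at most $h$. Also $\max(|y_1|,|y_2|)$ and $|y_3|$ are at least $h/7$. So each of the first two transitions has probability at least $1/(8h)$, and
$$CP\ge h^{-2}\Pi/128\quad\text{on }R.\tag{8}$$

*The correction.* Let $u=D(g-C\bar P)$, extended by zero to $\mathbb Z$. Then $\sum u(s)=\sum s\,u(s)=0$ and $u\ge-2c_0$. It follows that $\sum|u(s)|=O(c_0h)$.

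Put $G(s)=\sum_{v\le s}(s-v+1)u(v)$. This function is supported on $[0,q-2]$, and its second backward difference is $u$. Its first difference is $O(c_0h)$, and $G=O(c_0h^2)$.

Fix a smooth $\chi\ge0$ supported on $[-1,1]$ with $\sum_{m\in\mathbb Z}\chi(x+m)=1$ for all $x$. With $L=\lfloor h/100\rfloor$, set
$$\psi(r)=L^{-2}\,\chi\Big(\frac{y_2-y_1/2-h/4}{L}\Big)\,\chi\Big(\frac{y_3-h/4}{L}\Big)\,\Pi .$$
For each fixed $r_1$, the values of $\psi$ sum to $1$. Let $e_i$ be the unit vectors, write $\nabla_i\phi(r)=\phi(r)-\phi(r-e_1+e_i)$, and define
$$J=\nabla_2\nabla_3\big(G(r_1)\psi(r)\big).$$
The first marginal of $J$ is $u$. Every other marginal is zero, because at least one of the two shifts fixes the relevant coordinate.

The shifts change only $y_1$ and $y_2$, so they preserve $\Pi$. The first differences of $\psi$ are therefore $O(h^{-3})\Pi$, and its second differences are $O(h^{-4})\Pi$. By the product rule, $J$ is supported in $R$ and
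$$J(r)=u(r_1)\psi(r)+O(c_0h^{-2})\,\Pi.\tag{9}$$

Take $c_0$ to be a small absolute constant. Then (8), (9) and $u\ge-2c_0$ show that $w'=CP+J$ is non-negative and supported on box cells. Its average marginal is $C\bar P+u/D=g$.

For each fixed $r_1$, the measure $h^{-2}\Pi\,1_R$ gives an $i$-graph mass $O(1/h)$. Hence
$$w'(\Gamma)=O(1)+O\Big(h^{-1}\sum_{s=0}^q(|u(s)|+1)\Big)=O(1).\qquad\square$$

### Good dimensions

For non-standard $\nu$, choose $b\in\{1,\dots,D\}$ uniformly. Then choose $a$ uniformly among the coordinates with $\nu_a\ne\nu_b$. Put
$$W(\nu)=\mathbb E|\nu_a-\nu_b|.$$
In a uniformly random ordering, the last coordinate and the coordinate at the index of $\nu$ have exactly the joint distribution of $(b,a)$.

Let $V=\{z\in\mathbb R^D:\sum z_i=0\}$, with measure $dz_1\cdots dz_{D-1}$. For a probability law $F$ on $V$, let $\|F\|_\nu$ be twice the supremum of the density of $\nu\cdot z$. Fix the absolute constant $A=2A_0/c_0$.

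Call $D$ *good* if there are a smooth, permutation-invariant probability density $F$ on $V$, compactly supported in $(-1,1)^D$, and numbers $\varepsilon,\theta>0$ such that
$$\|F\|_{e_1}\le1+\varepsilon,\qquad W(\nu)\|F\|_\nu\le\theta\ \text{ for all non-standard }\nu,\qquad\theta+AD\varepsilon<1 .$$

Write $z(r)=r/\kappa-(1,\dots,1)\in V$. For a function $w$ on cells, $w^\pi$ denotes $w$ with the coordinates read in the order $\pi$. We write $\mathbb E_\pi$ for the average over all orderings.

**Lemma 6.** If $D$ is good, there are $\theta'<1$ and $\xi>0$ such that, for all large $K$, some $w\ge0$ on box cells has average marginal $\tau$ and the following property.

Let $\nu$ be non-standard with $\max\nu-\min\nu=1$, and let $c\in\mathbb R$. For each $\pi$, let $\Gamma_\pi$ be a $(\nu,\pi)$-graph contained in the slab $|\nu\cdot z(r)-c|\le\xi$. Then $\mathbb E_\pi w^\pi(\Gamma_\pi)\le\theta'$.

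*Proof.* Constants may now depend on $D$ and $F$. Let $w_F(r)$ be proportional to $F(z(r))$, with total mass $C$. By Riemann sums,
$$w_F(r)=(2+o(1))\,\kappa^{-(D-2)}F(z(r)).$$
Its common marginal $\tau_F$ vanishes at all $s\ge q$, and $\tau_F\le(1+2\varepsilon)\tau$ for large $K$.

Put $\gamma=2D\varepsilon/c_0<1$. The function $g=(\tau-(1-\gamma)\tau_F)/\gamma$ satisfies the hypotheses of Lemma 5. Let $w'$ be given by that lemma, and put $w=(1-\gamma)w_F+\gamma w'$. Its average marginal is $\tau$. The term $\gamma w'$ gives any graph mass at most $AD\varepsilon$.

Next we bound $w_F(\Gamma_\pi)$, taking $\pi$ to be the natural order. Subtract a constant from $\nu$ so that $\nu_D=0$, and let $i$ be the index of $\nu$. Forgetting coordinates $i$ and $D$ is injective on $\Gamma_\pi$. Fix $0<\eta<1/2$.

- Suppose $|\nu_i|<\eta$. Some other entry of $\nu$ has absolute value at least $1/2$. So the projection of $z(\Gamma_\pi)$ lies in a slab of width $O(\eta+\xi)$, and $w_F(\Gamma_\pi)=O(\eta+\xi)+o(1)$.
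- Suppose $|\nu_i|\ge\eta$. Moving each point $z(r)$ by $O(\xi/\eta)$ in the direction $\pm(e_i-e_D)$ puts it on the hyperplane $\nu\cdot z=c$. The integral of $F$ over this hyperplane, with respect to the $D-2$ remaining coordinates, is $|\nu_i|$ times the density of $\nu\cdot z$ at $c$. For fixed $\eta$ the integrands are uniformly Lipschitz. So Riemann sums give $w_F(\Gamma_\pi)\le|\nu_i|\,\|F\|_\nu+O(\xi/\eta)+o(1)$.

Both estimates are uniform in $\nu$, $c$ and $\Gamma_\pi$. Averaging over $\pi$ gives
$$\mathbb E_\pi w^\pi(\Gamma_\pi)\le W(\nu)\|F\|_\nu+AD\varepsilon+O(\eta+\xi/\eta)+o(1).$$
Choose $\eta$ small, then $\xi$ small, then $K$ large. $\square$

## 6. Theorem 2 holds when $D$ is good

The function $\bar w=\mathbb E_\pi w^\pi$ has total mass $C$ and all marginals equal to $\tau$. It gives mass at most $1$ to each standard hyperplane and at most $\theta'$ to each non-standard one. Hence $f^*(k,d)\ge C$ for large $k$, which proves the first assertion.

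Suppose the second assertion fails. Then there is a sequence of covers with $n,k\to\infty$ and $N<Cn$. All limits below are taken along this sequence.

**Step 1: there are few non-standard members.** Use the weights $\bar w$ constructed on $T_d(n)$ in place of $T_d(k)$. Counting weighted incidences gives
$$kC_{d,n}\le N-(1-\theta')t.$$
Since $C_{d,m}=2m/D+O(1)$, we get $t=O(n+k)=o(nk)$.

**Step 2: an approximate inequality.** Fix $\eta>0$. We claim that
$$a_l(r_l)+\sum_{i\ne l}\alpha_i(r_i)\ge n-o(n),\tag{10}$$
uniformly over $l$ and over $r\in\mathbb Z_{\ge0}^D$ with $\sum r_i\le K-\eta\kappa$.

There are $\Omega(k^{D-2})$ cells $r'\ge r$ with $r'_l=r_l$. Sum (7) over these cells, using an ordering that begins with $l$. Each graph contains at most $k^{D-3}$ of them. Since the $\alpha_i$ are non-increasing, the left side of (10) is at least $n-O(t/k)$. Step 1 now gives the claim.

**Step 3: the limit shape.** By Helly's selection theorem, we may pass to a subsequence along which
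$$D\alpha_i(\lfloor\kappa\rho\rfloor)/n\to\phi_i(\rho)\qquad(0\le\rho\le D).$$
Each $\phi_i$ is non-negative, bounded and non-increasing. From $N<Cn$ we get
$$\sum_i\int_0^D\phi_i\le2D.\tag{11}$$
By (10), $\sum_i\phi_i(\rho_i)\ge D$ whenever $\rho\ge0$ and $\sum\rho_i<D$. Monotone functions have only countably many discontinuities, so this also holds almost everywhere on the simplex $\sum\rho_i=D$.

Consider the continuous version of the chain in Lemma 5. Here $y_1$ is uniform on $[-1,1]$, and the transition density is $\max(|y|,|y'|,|y-y'|)$ where this is less than $1$, and zero elsewhere. Put $y_0=y_D=0$ and $\rho_i=1+y_i-y_{i-1}$. Each $\rho_i$ is uniform on $[0,2]$. The law of $\rho$ is carried by a relatively open convex subset $U$ of the simplex, and has positive density almost everywhere on $U$. Each coordinate projection of $U$ is $(0,2)$.

Taking expectations gives $\frac12\sum_i\int_0^2\phi_i\ge D$. Comparing with (11), we conclude that $\phi_i=0$ on $(2,D]$ and that $\sum_i\phi_i(\rho_i)=D$ almost everywhere on $U$.

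Differentiate this identity, in the sense of distributions, along $e_i-e_j$ and $e_i-e_l$, where $i,j,l$ are distinct. This gives $\phi_i''=0$ on $(0,2)$. The identity also forces the slopes to agree. Thus, by monotonicity,
$$\phi_i(\rho)=\beta_i-\mu\rho\quad(0<\rho<2),\qquad\sum_i\beta_i-\mu D=D.$$

Non-negativity gives $\beta_i\ge2\mu$. In the inequality $\sum_j\phi_j(\rho_j)\ge D$, let $\rho_i$ decrease to $2$ while the other coordinates increase to $(D-2)/(D-1)$, keeping the sum below $D$. This gives $\beta_i\le2\mu$. Hence $\mu=1$ and $\phi_i(\rho)=2-\rho$ on $(0,2)$. By monotonicity, the convergence is uniform on compact subsets of $(0,2)$.

**Step 4: conclusion.** Fix a small $\eta>0$ and let $0\le s\le q$. Apply (10) with $r_l=s$ and all other coordinates equal to $\lfloor(K-s-\eta\kappa)/(D-1)\rfloor$. By Step 3,
$$Da_l(s)/n\ge2-s/\kappa-\eta-o(1),$$
uniformly in $s$. Since $\eta$ is arbitrary, every box cell $r$ and every $x\in\Delta_r$ satisfy $Dx_i/n\ge1-z_i(r)-o(1)$ for all $i$. Both sides sum over $i$ to $D+o(1)$. Therefore, uniformly,
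$$Dx/n=(1,\dots,1)-z(r)+o(1).$$

Let $H$ be a non-standard member, with equation $\nu\cdot x=c'$ scaled so that $\max\nu-\min\nu=1$. It meets $\Delta_r$ for each $r\in\Gamma_\pi(H)$. So every box cell of $\Gamma_\pi(H)$ satisfies
$$\nu\cdot z(r)=\sum_i\nu_i-Dc'/n+o(1),$$
uniformly in $H$ and $\pi$. Far enough along the sequence, Lemma 6 applies to these sets of box cells. Then (7) gives
$$\sum_r\bar w(r)\delta(r)\le\sum_H\mathbb E_\pi w^\pi(\Gamma_\pi(H))\le\theta't\le t.$$
This is (2), which contradicts $N<Cn$. $\square$

## 7. $D=4$ and all large $D$ are good

We use two known facts. The use of the first in covering problems goes back to the classical solution of Tarski's plank problem for the disc.

- **Archimedes' theorem.** If $\omega$ is uniform on the unit sphere in $\mathbb R^3$, then $\langle u,\omega\rangle$ is uniform on $[-|u|,|u|]$.
- **Ball's cube slicing theorem [3].** If the $U_j$ are independent and uniform on $[-1,1]$, and $\sum a_j^2=1$, then $\sum a_jU_j$ has density at most $\sqrt2/2$.

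Let $D=4$ or $D\ge6$. Fix block sizes summing to $D$, with at most three equal to $3$ and the rest equal to $4$. Partition $\{1,\dots,D\}$ uniformly at random into blocks of these sizes.

In each block $B$, let $(u_i)_{i\in B}$ be unit vectors in $\mathbb R^3$ forming a regular tetrahedron or an equilateral triangle centred at $0$. Put $X_i=\langle u_i,\omega_B\rangle$, where the $\omega_B$ are independent and uniform on the sphere. Then $X\in V$, its law is permutation-invariant, and each $X_i$ is uniform on $[-1,1]$.

Given the partition, $\nu\cdot X$ is a sum of independent variables, uniform on the intervals $[-v_B,v_B]$, where
$$v_B^2=\frac1{|B|-1}\sum_{\{a,b\}\subset B}(\nu_a-\nu_b)^2 .$$
Put $v^2=\sum_Bv_B^2$.

To smooth $X$, take independent $\zeta_i$, independent of $X$, with a common smooth density that is at most $2$ and is supported in $[-1/3,1/3]$. Put $Y_i=\zeta_i-\frac1D\sum_j\zeta_j$. Then $\nu\cdot Y$ has density at most $4/(\max\nu-\min\nu)\le4/W(\nu)$.

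For $0<\sigma<1$, let $F$ be the density of $(1-\sigma)X+\sigma Y$. It is smooth, permutation-invariant and compactly supported in $(-1,1)^D$. It satisfies $\|F\|_{e_1}\le1+\varepsilon$ with $\varepsilon=\sigma/(1-\sigma)$. Conditioning on the partition gives
$$W(\nu)\|F\|_\nu\le\mathbb E\min\Big\{\frac{W(\nu)}{(1-\sigma)\max_Bv_B},\ \frac{\sqrt2\,W(\nu)}{(1-\sigma)v},\ \frac8\sigma\Big\}.\tag{12}$$
With $N_b=\#\{a:\nu_a\ne\nu_b\}$, the Cauchy–Schwarz inequality gives
$$W(\nu)^2\le\frac1D\sum_b\frac1{N_b}\sum_a(\nu_a-\nu_b)^2.\tag{13}$$

### The case $D=4$

There is one block, and $N_b\ge2$ for non-standard $\nu$. So (13) gives $W(\nu)^2\le\frac34v^2$. By (12) we may take $\theta=\sqrt3/(2(1-\sigma))$. For small $\sigma$ we have $\theta+4A\varepsilon<1$, so $D=4$ is good.

### Large $D$

Take $\sigma=D^{-5/2}$. All constants below are absolute, and all estimates are uniform in $\nu$.

The left side of (12) is unchanged when we add a constant to $\nu$ or multiply $\nu$ by a non-zero scalar. So assume that at most $D/2$ entries are positive, at most $D/2$ are negative, the Euclidean norm is $|\nu|=1$, and $|\nu_+|^2\ge1/2$. Let $p\ge2$ be the number of non-zero entries. We have $N_b=p$ if $\nu_b=0$, and $N_b\ge D/2$ otherwise. So (13) gives
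$$W(\nu)^2\le1/p+4/D.\tag{14}$$

**Lemma 7.** There is an absolute constant $c>0$ such that $\Pr(v<c/5)=O(D^{-3})$.

*Proof.* Say that a set $S$ *splits* a block if the block meets both $S$ and its complement. Let $1\le s\le D/2$ and $x=D/s$. Let $P_s$ be the probability that a given $s$-set splits fewer than $cs$ blocks. To estimate $P_s$, we may fix the partition and choose the set at random.

Such a set is a union of at most $s/4$ blocks of size $4$, some blocks of size $3$, and at most $3cs$ further elements. Using $\sum_{i\le m}\binom ai\le(ea/m)^m$ and $\binom Ds\ge x^s$, we get
$$P_s\le8\Big[(ex)^{1/4}\Big(\frac{ex}{3c}\Big)^{3c}x^{-1}\Big]^s\le8x^{-s/4}.$$
The last inequality holds for a sufficiently small $c\le1/24$, because $x\ge2$ and $e^{1/4}<\sqrt2$. Splitting the sum at $s=\sqrt D$ gives $\sum_{s\ge24}P_s=O(D^{-3})$.

For $s<24$, the set must be a union of blocks. This requires $s\ge3$, and then $P_s=O(D^{\lfloor s/4\rfloor-s})=O(D^{-3})$.

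The level sets $S_y=\{i:\nu_i>y\}$, for $y\ge0$, are nested and have size at most $D/2$. So with probability $1-O(D^{-3})$, every $S_y$ splits at least $c|S_y|$ blocks. On this event, as in the usual proof of Cheeger's inequality,
$$c|\nu_+|^2=\int_0^\infty2y\,c|S_y|\,dy\le\sum_B\Big(\max_B\nu_+^2-\min_B\nu_+^2\Big)\le\sum_B2\sqrt3\,v_B\max_B\nu_+\le2\sqrt3\,v\,|\nu_+|.$$
Hence $v\ge c/(2\sqrt6)>c/5$. $\square$

The event $v<c/5$ contributes $O(D^{-3}/\sigma)=o(1)$ to (12). Fix a large absolute constant $p_0$. There are three cases.

*Case $p\ge p_0$.* By (14), the right side of (12) is at most $5\sqrt2/(c\sqrt{p_0})+o(1)<0.9$.

*Case $3\le p<p_0$.* With probability $1-O(1/D)$, the non-zero entries lie in distinct blocks, and then $v=1$. Whenever $v\ge c/5$, the minimum in (12) is $O(1)$. By (14), the right side of (12) is at most $\sqrt{2/3}+o(1)<0.9$.

*Case $p=2$.* Rescale so that the non-zero entries are $1$ and $x$, with $0<|x|\le1$. Put $m=(1+|x|)/2$. If $x=1$, then $W(\nu)=m$. Otherwise
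$$W(\nu)=\frac{D-2}{D}\,m+\frac{2(D-2)m+2|1-x|}{D(D-1)}\le m\Big(1+\frac2{D(D-1)}\Big).$$
The two entries can be placed in three ways.

- In distinct blocks, $\max_Bv_B=1\ge m$.
- In one block of size $3$, $v_B^2=1-x+x^2\ge m^2$.
- In one block of size $4$, $v_B^2=1-\frac23x+x^2\ge\frac43m^2$.

The last event has probability $3/D+O(D^{-2})$. The first term of the minimum in (12) therefore gives
$$W(\nu)\|F\|_\nu\le1-\frac{3(1-\sqrt3/2)}D+O(D^{-2})\le1-\frac1{3D}$$
for large $D$, since $3(1-\sqrt3/2)>0.4$.

Thus we may take $\theta=1-1/(3D)$. Since $AD\varepsilon=O(D^{-3/2})$, every sufficiently large $D$ is good. Together with Sections 2 and 6, this proves Theorem 2 and Corollary 3. $\blacksquare$
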